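\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\td}{\widetilde{d}}

\begin{document}

\title{Acyclic extensions and deformations of pairs $(X,D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

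\begin{abstract}
We give a short proof of Iacono's theorem that the differential graded
Lie algebra $L$ of a pair $(X,D)$ is homotopy abelian when contraction
with logarithmic top forms is injective in cohomology. We write down an
extension of $L$ by an acyclic module, together with a quasi-isomorphism
from this extension to the abelian Lie algebra $H^*(L)$. The proof needs
no $L_\infty$-morphisms, no homotopy fibres, and no lemma transferring
homotopy abelianity along a morphism.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Bogomolov, Tian and Todorov \cite{Bo,Ti,To}, a complex
projective manifold with trivial canonical bundle has unobstructed
deformations. Goldman and Millson \cite{GM} proved more: its
Kodaira--Spencer differential graded Lie algebra (DGLA) is
\emph{homotopy abelian}, that is, joined to a DGLA with zero bracket by a
chain of quasi-isomorphisms. Iacono and Manetti \cite{IM} found an
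algebraic proof, in which the Thom--Whitney complex replaces the
Dolbeault complex and Hodge-to-de Rham degeneration replaces the
$\partial\overline{\partial}$-lemma. Pairs were treated over $\mathbb{C}$
in \cite{KKP}, and algebraically by Iacono, whose main result is the
following \cite[Theorem 4.1]{Ia15}.

\begin{theorems}
Let $D$ be a smooth divisor in an $n$-dimensional smooth projective
variety $X$ over an algebraically closed field of characteristic $0$.
Suppose that contraction defines an injective map
\[
H^*(X,\Theta_X(-\log D))\longrightarrow
\Hom^*\bigl(H^*(X,\Omega^n_X(\log D)),H^*(X,\Omega^{n-1}_X(\log D))\bigr).
\]
Then, for any affine open cover $\sU$ of $X$, the Thom--Whitney DGLA
$L=TW(\Theta_X(-\log D)(\sU))$ is homotopy abelian.
\end{theorems}

The original proof constructs an $L_\infty$-morphism from $L$ to a
homotopy fibre of endomorphism algebras, shows that this fibre is
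homotopy abelian, and transfers the property back to $L$. The simplest
proof we know of is the later one in \cite[Theorem 3.3]{Ia17}; see also
\cite{FM16,Ma}. It follows the same plan, but trades the
$L_\infty$-morphism for a second homotopy fibre. It rests on a
factorisation lemma for morphisms of DGLAs, on the reduction of a chain
of quasi-isomorphisms to two surjective ones, and on two transfer
statements, for morphisms that are injective, respectively surjective, in
cohomology.

The purpose of this note is to replace all these steps by one
construction in linear algebra (Theorem \ref{thm.criterion}). We exhibit
an acyclic $L$-module $Z$ and two morphisms of DGLAs
\[
L\xleftarrow{\ \pi\ }\tL=L\oplus Z[-1]\xrightarrow{\ \psi\ }H^*(L),
\]
where $H^*(L)$ has zero bracket. The projection $\pi$ is a
quasi-isomorphism because $Z$ is acyclic. The map $\psi$ kills brackets
because it vanishes on $L$ and on $L\cdot Z$. An explicit formula for
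lifting cocycles shows that $\pi$ and $\psi$ agree in cohomology. The
only theorem quoted in this construction is that of
Poincar\'e--Birkhoff--Witt, and Remark \ref{rem.noPBW} shows how to avoid
even this.

The geometric input is the same as in \cite{IM,Ia15}: Cartan's formulas,
the Thom--Whitney complex and Deligne's degeneration theorem. Allowing
coefficients in a line bundle, we also recover the other three theorems
stated in the introduction of \cite{Ia15} (Corollaries \ref{cor.logCY}
and \ref{cor.twisted}).

\begin{theorems}
Let $X$, $D$ and $L$ be as above, with no assumption on the contraction
map. If $K_X+D$ is trivial, or $K_X$ is trivial, or $D\in|-mK_X|$ for
some $m>0$, then $L$ is homotopy abelian and the deformations of $(X,D)$
are unobstructed.
\end{theorems}

Several ideas are borrowed. The use of Cartan's formulas to describe
period maps is due to Fiorenza and Manetti \cite{FM06}, and we encode
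them as an action of the cone of $L$ as in \cite{Ia17}. For an ordinary
Lie algebra, the enveloping algebra of the cone is the standard
resolution of the trivial module \cite[Chapter XIII]{CE}. A diagram of
the above shape is obtained in \cite{GM} for Calabi--Yau manifolds, from
the $\partial\overline{\partial}$-lemma. For K\"ahler manifolds, Bandiera
and Manetti \cite{BM} describe the period map as an $L_\infty$-morphism
to an abelian DGLA, by means of Green's operators; $\psi$ plays a similar
role here. The differential of $\tL$ reflects the familiar device of
deforming a variety together with a form, see for instance \cite{KV,Zou}.
What we believe to be new is the module $Z$ and the proof it yields.

Sections \ref{sec.log} and \ref{sec.background} fix notation and recall
standard facts. Section \ref{sec.extension} contains the construction,
Section \ref{sec.pairs} deduces the main theorem, and Section
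\ref{sec.twisted} deals with twisted coefficients.

\medskip
\noindent\textbf{Notation.}
The ground field $\K$ is algebraically closed of characteristic $0$.
Complexes are $\mathbb{Z}$-graded, differentials have degree $1$, and the
Koszul sign rule is in force. We write $\overline{a}$ for the degree of
$a$, and $[a]$ for the class of a cocycle $a$. Numbered references to
\cite{Ia15} follow the arXiv version.

\section{Review of the logarithmic de Rham complex}\label{sec.log}

Let $X$ be a smooth projective variety of dimension $n$ and $D\subset X$
a simple normal crossing divisor, for instance a smooth one. The vector
fields preserving the ideal of $D$ form a sheaf of Lie algebras
$\Theta_X(-\log D)$, which is dual to $\Omega^1_X(\log D)$. A local
section $\xi$ acts on $\Omega^*_X(\log D)$ by the contraction $\bi_\xi$
and by the Lie derivative $\bl_\xi$. Cartan's formulas
\begin{equation}\label{eq.cartan}
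\bl_\xi=[d,\bi_\xi],\qquad [\bi_\xi,\bi_\eta]=0,\qquad
[\bi_\xi,\bl_\eta]=\bi_{[\xi,\eta]},\qquad
[\bl_\xi,\bl_\eta]=\bl_{[\xi,\eta]}
\end{equation}
hold on logarithmic forms, since they hold on $X\setminus D$.

\begin{theorem}[Deligne]\label{thm.deligne}
The Hodge spectral sequence of $\Omega^*_X(\log D)$ degenerates at $E_1$.
Equivalently, for every $p$ the map
\[
\mathbb{H}^*(X,\Omega^{\geq p}_X(\log D))\longrightarrow
\mathbb{H}^*(X,\Omega^*_X(\log D))
\]
is injective.
\end{theorem}

\begin{proof}
See \cite[1.3.2 and 3.2.13]{De}, or \cite{DI} and
\cite[Corollary 10.23]{EV} for an algebraic proof.
\end{proof}

\section{Background on complexes and DGLAs}\label{sec.background}

\subsection{Complexes}
Over a field, cohomology commutes with $\otimes$ and with $\Hom^*$. We
also need the following elementary fact.

\begin{lemma}\label{lem.split}
Let $F\subset V$ be a subcomplex with $H^*(F)\to H^*(V)$ injective. Then
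$V=F\oplus Q$ for some subcomplex $Q$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $V/F$ of the form $\{x_i,dx_i,y_j\}$, with
$dy_j=0$. The connecting homomorphism is zero, so each $y_j$ lifts to a
cocycle $y'_j\in V$. Let $x'_i$ be any homogeneous lift of $x_i$, and let
$Q$ be the span of the $x'_i$, $dx'_i$ and $y'_j$.
\end{proof}

\subsection{Modules and cones}
A \emph{module} over a DGLA $L$ is a complex $V$ with a morphism of DGLAs
$L\to\Hom^*(V,V)$. Equivalently, it is a DG module over the universal
enveloping algebra $U(L)$.

Let $\K[s]$ be the commutative DG algebra with $\overline{s}=-1$, $s^2=0$
and $ds=1$. The \emph{cone} of $L$ is the DGLA
$C=\K[s]\otimes L=L\oplus sL$. It contains $L$ as a subalgebra, and
\[
d(sa)=a-s\,da,\qquad [sa,sb]=0,\qquad [sa,b]=s[a,b]\qquad(a,b\in L).
\]
On a $C$-module, we denote the action of $sa$ by $\bi_a$. Thus
\eqref{eq.cartan} says that $\Omega^*_X(\log D)$ is a sheaf of modules
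over the cone of $\Theta_X(-\log D)$, with $\xi$ acting as $\bl_\xi$ and
$s\xi$ as $\bi_\xi$.

\begin{lemma}\label{lem.PBW}
The unit $\K\to U(C)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem states that, for every DGLA $M$ in
characteristic $0$, symmetrisation is an isomorphism of complexes
$\Sym(M)\to U(M)$ \cite[Appendix B, Theorem 2.3]{Qu}. The complex $C$ is
acyclic, since $d(sc)+s\,dc=c$. Hence, for $k\geq1$, so are
$C^{\otimes k}$ and its direct summand $\Sym^k(C)$.
\end{proof}

\subsection{The Thom--Whitney complex}
Fix an affine open cover $\sU=\{U_i\}$ of $X$, with totally ordered index
set. Let $\sF$ be a bounded complex of quasi-coherent sheaves with
$\K$-linear differential. Put
$\sF_k=\prod_{i_0<\dots<i_k}\sF(U_{i_0}\cap\dots\cap U_{i_k})$, and let
$A_k$ be the commutative DG algebra of polynomial forms on the
$k$-simplex. A homogeneous element of $TW(\sF(\sU))$ is a sequence of
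elements $x_k\in A_k\otimes\sF_k$ of the same degree, such that the
restriction of $x_k$ to the $j$-th face is the image of $x_{k-1}$ under
the $j$-th \v{C}ech coface, for all $j$ and $k$. We abbreviate this
complex to $TW(\sF)$, and use two classical properties
\cite[Sections 2 and 3]{Na}.

\begin{enumerate}
\item[(T1)] Integration over simplices is a natural quasi-isomorphism
from $TW(\sF)$ to the total \v{C}ech complex. Hence
$H^*(TW(\sF))=\mathbb{H}^*(X,\sF)$.
\item[(T2)] A pairing of complexes $\sF\otimes_\K\sG\to\sH$ gives, by
componentwise multiplication, a pairing
$TW(\sF)\otimes TW(\sG)\to TW(\sH)$, which induces the cup product in
cohomology.
\end{enumerate}
Since the $A_k$ are graded commutative, these pairings turn sheaves of
DGLAs into DGLAs, and sheaves of modules into modules. Moreover
$TW(\K[s]\otimes\sF)=\K[s]\otimes TW(\sF)$, so $TW$ commutes with taking
cones.

\section{The acyclic extension}\label{sec.extension}

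Let $L$ be a DGLA with cone $C$. Let $V$ be a $C$-module, $F\subset V$ an
$L$-submodule, and $\omega\in F$ a cocycle of degree $0$. For $a\in L$ we
have $d(\bi_a\omega)=a\omega-\bi_{da}\omega$ and $a\omega\in F$. Hence
there is a linear map
\[
\gamma\colon H^*(L)\to H^{*-1}(V/F),\qquad [a]\mapsto[\bi_a\omega].
\]

\begin{theorem}\label{thm.criterion}
Suppose that $H^*(F)\to H^*(V)$ and $\gamma$ are injective. Then there
are quasi-isomorphisms of DGLAs
$L\xleftarrow{\pi}\tL\xrightarrow{\psi}H^*(L)$, where $H^*(L)$ has zero
differential and zero bracket. In particular, $L$ is homotopy abelian.
\end{theorem}

\begin{proof}
Write $V=F\oplus Q$ as in Lemma \ref{lem.split}, with projections $p$
onto $F$ and $q$ onto $Q\cong V/F$.

\smallskip
\emph{The module $Z$.} Let $C$ act on the complex $W=U(C)\otimes V$ by
left multiplication on the first factor only. There are two morphisms of
complexes $\mu,\eps\colon W\to V$: the action $\mu(u\otimes v)=uv$, and
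the map $\eps$ induced by the augmentation $U(C)\to\K$. Both send
$1\otimes v$ to $v$, and
\begin{equation}\label{eq.mueps}
\mu(aw)=a\,\mu(w),\qquad \eps(aw)=0\qquad(a\in L,\ w\in W).
\end{equation}
Define
\[
Z=\{w\in W\mid \mu(w)\in F,\ \eps(w)\in Q\}.
\]
By \eqref{eq.mueps}, $Z$ is an $L$-submodule, and it contains
$a\otimes\omega=a(1\otimes\omega)$ for every $a\in L$. Also, $Z$ is the
kernel of $q\mu+p\eps\colon W\to V$. This map is a left inverse of
$v\mapsto1\otimes v$, which is a quasi-isomorphism by Lemma
\ref{lem.PBW}. Therefore $Z$ is acyclic.

\smallskip
\emph{The extension $\tL$.} Write $W[-1]=\theta W$, with $\theta$ a
symbol of degree $1$. The semidirect product $L\ltimes\theta W$ is the
DGLA that contains $L$ as a subalgebra and has
\[
d(\theta w)=-\theta\,dw,\qquad
[a,\theta w]=(-1)^{\overline{a}}\theta(aw),\qquad
[\theta w,\theta w']=0.
\]
The element $m=\theta(1\otimes\omega)$ has degree $1$ and $dm=[m,m]=0$.
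So $\td=d+[m,-]$ is again a derivation of square zero. Explicitly,
\[
\td(a+\theta w)=da-\theta(a\otimes\omega+dw).
\]
By the first step, $\tL=L\oplus\theta Z$ is closed under the bracket and
under $\td$, so $(\tL,\td)$ is a DGLA. The projection $\pi\colon\tL\to L$
is a surjective morphism of DGLAs with acyclic kernel $\theta Z$, hence a
quasi-isomorphism.

\smallskip
\emph{The morphism $\psi$.} Choose a homogeneous left inverse of
$\gamma$, regard it as a map on the cocycles of $Q$, and extend it to a
linear map $r\colon Q\to H^*(L)$ of degree $1$. Thus $r(dQ)=0$, and
$r(q\,\bi_a\omega)=[a]$ for every cocycle $a\in L$. Put
\[
\psi\colon\tL\to H^*(L),\qquad \psi(a+\theta z)=r(\eps(z)).
\]
As $\eps(LW)=0$ and $r(dQ)=0$, the map $\psi$ vanishes on all brackets
and on the image of $\td$. So it is a morphism of DGLAs.

Finally, for a cocycle $a\in L$ consider
\[
z_a=1\otimes q\,\bi_a\omega-sa\otimes\omega .
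\]
We have $\mu(z_a)=-p\,\bi_a\omega$ and $\eps(z_a)=q\,\bi_a\omega$, so
$z_a\in Z$. Since $q\,\bi_a\omega$ is a cocycle and $d(sa)=a$, we have
$dz_a=-a\otimes\omega$. Hence $a+\theta z_a$ is a cocycle of $\tL$, which
$\pi$ sends to $a$ and $\psi$ sends to $[a]$. Thus
$H^*(\psi)\circ H^*(\pi)^{-1}$ is the identity, and $\psi$ is a
quasi-isomorphism.
\end{proof}

The next two remarks are not used in the sequel.

\begin{remark}\label{rem.noPBW}
One can avoid the Poincar\'e--Birkhoff--Witt theorem by borrowing from
\cite{Ia17} the DGLA
\[
P=\{c\in\K[t,dt]\otimes C\mid c(0)=0,\ c(1)\in L\}.
\]
Evaluation at $1$ is a surjection $P\to L$ whose kernel is the tensor
product of a complex with $C$, so it is a quasi-isomorphism. Take the
$P$-module $W=\K[t,dt]\otimes V$, and let $\mu$ and $\eps$ be the
evaluations at $1$ and $0$. Then $\mu(cw)=c(1)\mu(w)$ and $\eps(cw)=0$
for $c\in P$, and the equality $H^*(\K[t,dt])=\K$ replaces Lemma
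\ref{lem.PBW}. The proof goes through with $\tL=P\oplus\theta Z$, and
with $c(1\otimes\omega)$ in place of $a\otimes\omega$. A cocycle $a\in L$
now lifts to
$d(t\otimes sa)+\theta(1\otimes q\,\bi_a\omega-t\otimes\bi_a\omega)$.
\end{remark}

\begin{remark}
Theorem \ref{thm.criterion} contains the abstract theorem
\cite[Theorem 3.3]{Ia17}. The data there amount to a morphism of DGLAs
$C\to M$, $sa\mapsto\bi_a$, that sends $L$ into a sub-DGLA $N$, such that
$N\to M$ and $\bi\colon L\to(M/N)[-1]$ are injective in cohomology. Take
$V=U(M)$, $F=U(N)$ and $\omega=1$. Symmetrisation identifies $F\subset V$
with $\Sym(N)\subset\Sym(M)$. This inclusion of complexes splits by Lemma
\ref{lem.split}, and $M/N$ is a direct summand of the quotient. So both
hypotheses of Theorem \ref{thm.criterion} hold.
\end{remark}

\section{Homotopy abelianity for pairs}\label{sec.pairs}

We now prove the first theorem of the introduction. As already noted in
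\cite[Remark 4.6]{Ia15}, it costs nothing to allow normal crossings.

\begin{theorem}\label{thm.main}
Let $D$ be a simple normal crossing divisor in a smooth projective
variety $X$ of dimension $n$. Suppose that the contraction map
\[
H^*(X,\Theta_X(-\log D))\longrightarrow
\Hom^*\bigl(H^*(X,\Omega^n_X(\log D)),H^*(X,\Omega^{n-1}_X(\log D))\bigr)
\]
is injective. Then $L=TW(\Theta_X(-\log D)(\sU))$ is homotopy abelian for
any affine open cover $\sU$.
\end{theorem}

\begin{proof}
Put $T=TW(\Omega^*_X(\log D))$ and $T_j=TW(\Omega^{\geq j}_X(\log D))$.
As a graded space, $T$ is the direct sum of the
$TW(\Omega^j_X(\log D)[-j])$. So $T_{n+1}=0$ and
\[
T_j/T_{j+1}=TW(\Omega^j_X(\log D)[-j]).
\]
By \eqref{eq.cartan}, $T$ is a module over the cone $C$ of $L$. Lie
derivatives preserve the degree of a form and contractions lower it by
one, so $aT_n\subset T_n$ and $\bi_aT_n\subset T_{n-1}$ for $a\in L$. We
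apply Theorem \ref{thm.criterion} to
\[
V=\Hom^*(T_n,T),\qquad F=\Hom^*(T_n,T_n),\qquad
\omega=\operatorname{Id}_{T_n},
\]
with $C$ acting on $V$ by composition on the left.

By (T1) and Theorem \ref{thm.deligne}, both $H^*(T_n)$ and $H^*(T_{n-1})$
inject into $H^*(T)$. It follows that $H^*(F)\to H^*(V)$ is injective,
and so is
\[
H^*(T_{n-1}/T_n)=\frac{H^*(T_{n-1})}{H^*(T_n)}\longrightarrow
\frac{H^*(T)}{H^*(T_n)}=H^*(T/T_n).
\]
Now $H^*(V/F)=\Hom^*(H^*(T_n),H^*(T/T_n))$, and $\gamma([a])$ is the
composition
\[
H^*(T_n)\xrightarrow{\ \bi_a\ }H^*(T_{n-1}/T_n)\hookrightarrow H^*(T/T_n).
\]
By (T1) and (T2), the first arrow is the contraction with $[a]$ from
$H^*(X,\Omega^n_X(\log D))$ to $H^*(X,\Omega^{n-1}_X(\log D))$, up to
shifts and to signs depending only on degrees. By hypothesis it is
nonzero when $[a]\neq0$. Hence $\gamma$ is injective, and Theorem
\ref{thm.criterion} applies.
\end{proof}

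To pass from $L$ to deformations we use the usual dictionary, which plays
no part in the above proof. For smooth $D$, the Maurer--Cartan
deformation functor of $L$ is the deformation functor of $(X,D)$
\cite[Theorem 3.3]{Ia15}. Quasi-isomorphic DGLAs have isomorphic
deformation functors, and the functor of an abelian DGLA is smooth
\cite{Ma}.

\begin{corollary}\label{cor.logCY}
If $D$ is smooth and $K_X+D$ is trivial, then $L$ is homotopy abelian and
the deformations of $(X,D)$ are unobstructed.
\end{corollary}

\begin{proof}
Contraction with a nowhere vanishing section of $\Omega^n_X(\log D)$ is
an isomorphism $\Theta_X(-\log D)\to\Omega^{n-1}_X(\log D)$. So the
hypothesis of Theorem \ref{thm.main} holds.
\end{proof}

\section{Application to twisted coefficients}\label{sec.twisted}

Let $D$ be smooth, and let $\sE$ be a line bundle on $X$ with an
integrable connection $\nabla\colon\sE\to\Omega^1_X(\log D)\otimes\sE$.

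\begin{proposition}\label{prop.twisted}
Suppose that the Hodge spectral sequence of
$(\Omega^*_X(\log D)\otimes\sE,\nabla)$ degenerates at $E_1$, and that
$\Omega^n_X(\log D)\otimes\sE$ is trivial. Then $L$ is homotopy abelian.
\end{proposition}

\begin{proof}
Put $\bl_\xi=[\nabla,\bi_\xi]$. Locally $\nabla=d+\alpha\wedge{}$ for a
logarithmic $1$-form $\alpha$. So $\bl_\xi$ differs from the Lie
derivative by multiplication by the function $\alpha(\xi)$, which
commutes with contractions. This gives the first three formulas of
\eqref{eq.cartan}, with $\nabla$ in place of $d$. The fourth follows by
taking the commutator of the third with $\nabla$, as $\nabla^2=0$. The
proof of Theorem \ref{thm.main} therefore applies to
$T=TW(\Omega^*_X(\log D)\otimes\sE)$. The twisted contraction map is
injective by the argument of Corollary \ref{cor.logCY}.
\end{proof}

\begin{corollary}\label{cor.twisted}
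Let $D$ be smooth. If $K_X$ is trivial, or if $D\in|-mK_X|$ for some
$m>0$, then $L$ is homotopy abelian and the deformations of $(X,D)$ are
unobstructed.
\end{corollary}

\begin{proof}
If $K_X$ is trivial, take $\sE=\Oh_X(-D)$ with the connection induced by
$d$. Then $\Omega^n_X(\log D)\otimes\sE=\Omega^n_X$ is trivial, and the
Hodge spectral sequence of $\Omega^*_X(\log D)\otimes\Oh_X(-D)$
degenerates at $E_1$ by \cite[2.29]{Fu} and the Lefschetz principle.

If $D\in|-mK_X|$, we may assume $m\geq2$ by Corollary \ref{cor.logCY}.
The line bundle $N=\Oh_X(-K_X)$ satisfies $N^m\cong\Oh_X(D)$. By
\cite[Theorem 3.2]{EV}, for $0<i<m$ the bundle $N^{-i}$ has an integrable
connection with logarithmic poles along $D$ whose Hodge spectral sequence
degenerates at $E_1$. Since $\Omega^n_X(\log D)\cong N^{m-1}$, we can take
$\sE=N^{-(m-1)}$.
\end{proof}

\end{document}
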